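\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\nxt}{\mathrm{next}}
\newcommand{\prv}{\mathrm{prev}}

\title{A tight conditional lower bound \\ for the maximum independent set of a circle graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A largest set of pairwise noncrossing chords among $n$ chords of a circle, i.e., a maximum independent set of a circle graph, has been computable in $O(n^2)$ time since the 1980s.
The longest increasing subsequence (LIS) problem, which is a special case, takes only near-linear time, and so does the maximum clique problem for circle graphs.
Whether the independent set problem admits a strongly subquadratic algorithm has remained open.
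We show that it does not, unless both the Strong Exponential Time Hypothesis (SETH) and the $k$-Cycle Hypothesis fail.
The proof extends Sakai and Inenaga's representation of the dynamic time warping distance as an LIS length: with chords in place of integers, their grid can be replaced by an arbitrary cyclically layered graph.
Under SETH, the known $O(n\alpha)$ and $O(n\Delta)$ bounds, where $\alpha$ is the size of the solution and $\Delta$ is the density of the chords, also have optimal exponents for every polynomial growth rate of the respective parameter.
In contrast, a $(1-\epsilon)$-approximate solution can be found in $O(\epsilon^{-2} n \log^6 n)$ time. \\

\noindent \textbf{keywords:} circle graphs; maximum independent set; longest increasing subsequence; fine-grained complexity.
\end{abstract}

\section{Introduction}\label{sec intro}

A circle graph is the intersection graph of a set of chords of a circle.
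Its independent sets are the sets of pairwise noncrossing chords, and the task of finding a largest one appears under several names.
In circuit layout it is the maximum planar subset problem for the nets of a channel~\cite{Sup}.
In the analysis of RNA structures it is the removal of pseudoknots by deleting as few base pairs as possible~\cite{SRHK}.
As usual for this problem, we assume that $n$ chords are given by the order of their $2n$ endpoints.

The first polynomial-time algorithm, due to Gavril~\cite{Gav} in 1973, runs in $O(n^3)$ time.
Supowit~\cite{Sup} gave an $O(n^2)$-time dynamic programming algorithm.
Later algorithms are faster when some other parameter is small.
Apostolico, Atallah, and Hambrusch~\cite{AAH} achieved $O(n\Delta)$ time, where the density $\Delta$ is the largest number of chords passing over one point after the circle is cut open into a line.
Valiente~\cite{Val} achieved time linear in the total length of the chords.
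Nash and Gregg~\cite{NG} achieved $O(n \min(\Delta, \alpha))$ time, where $\alpha$ is the size of a maximum independent set.
All these later bounds are quadratic in the worst case.

Two neighboring problems are much easier.
If one line meets all the chords, then the problem becomes the \emph{longest increasing subsequence} (\emph{LIS}) problem, which is solvable in $O(n \log n)$ time~\cite{Fre}.
For arbitrary chords, Tiskin~\cite{Tis} used semi-local sequence comparison to find a maximum \emph{clique} in $O(n \log^2 n)$ time.
It is therefore natural to hope for a similar speed-up for independent sets.

Known lower bounds do not exclude it.
The longest common subsequence problem needs essentially quadratic time under the Strong Exponential Time Hypothesis (SETH)~\cite{ABW,BK}, but its direct translation uses one chord per matching pair of letters, and hence quadratically many chords.
Bose et al.~\cite{Bose} proved SETH-hardness of the independent set problem for grounded monotone polygonal paths.
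For circle graphs they pointed out that no $O(n^{2-\delta})$-time algorithm is known, and they used this problem as the starting point of reductions to grounded segments and grounded square L-shapes.

\subsection{Representing paths by increasing subsequences}

Our approach comes from the work of Sakai and Inenaga~\cite{SI} on the dynamic time warping (DTW) distance, which is the cost of a cheapest monotone path in a grid.
They represent this cost by an LIS length in three steps.
First, they add auxiliary elements so that all paths have equally many elements, and subtract each cost from a constant, so that cheapest paths become heaviest ones.
Second, they list the original elements forward and the auxiliary elements backward, alternately, so that the maximal increasing subsequences are exactly the paths.
Third, they replace each element of weight $w$ by $w$ unweighted elements.

Their purpose is to transfer fast algorithms from LIS to path problems, including a circular version of DTW.
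We use the same three steps to transfer hardness from a path problem to chords.

\subsection{Our contribution}

We represent the cost of a cheapest closed path running once around a cyclically layered graph by the size of a maximum independent set of a circle graph (Theorem~\ref{theo S}).
The edges between consecutive layers may be arbitrary, so the graph need not be planar.
The new ingredient is a pair of nested families of auxiliary chords for each layer, which we call rulers.
They contribute the same amount whichever vertex of the layer is used, and less if two vertices are used.

The reduction yields the following conditional lower bounds, for every constant $\delta > 0$.
They hold for unweighted chords, even if only the size of the solution is required.
\begin{itemize}
\item There is no $O(n^{2-\delta})$-time algorithm under the $k$-Cycle Hypothesis (Theorem~\ref{theo cycle}), nor under SETH (Theorem~\ref{theo seth}).
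\item Under SETH, for any fixed $0 < \gamma \leq 1$, there is no $O(n^{1+\gamma-\delta})$-time algorithm for the instances with $\alpha \leq n^\gamma$, nor for those with $\Delta \leq n^\gamma$ (Theorem~\ref{theo param}).
\end{itemize}
These match the $O(n^2)$, $O(n\alpha)$, and $O(n\Delta)$ upper bounds in the exponent.
To our knowledge, no polynomially superlinear lower bound was previously known for the problem under a standard hypothesis.
We also show that the quadratic barrier concerns only exact or very precise solutions, by giving a near-linear-time approximation scheme (Theorem~\ref{theo approx}).

\section{Preliminaries}\label{sec pre}

We write $S \circ T$ for the concatenation of sequences $S$ and $T$.
A \emph{diagram} is a sequence in which every symbol that occurs does so exactly twice.
We regard it as written clockwise around a circle, and call its symbols \emph{chords} and their occurrences \emph{endpoints}.
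Two chords \emph{cross} if their endpoints alternate.
A set of chords is \emph{independent} if no two of them cross, and $\alpha(S)$ denotes the maximum size of an independent set of a diagram $S$.
The \emph{maximum independent set (MIS) problem} is to compute $\alpha(S)$ from $S$.
The \emph{density} $\Delta(S)$ is the maximum, over all prefixes of $S$, of the number of chords having exactly one endpoint in the prefix.

If each chord $q$ has a positive integer weight $w(q)$, then the \emph{maximum weight independent set (MWIS) problem} is to compute the maximum total weight of an independent set.
A \emph{division of $S$ into $K$ zones} is a factorization $S = S_0 \circ \cdots \circ S_{K-1}$, with empty factors allowed, such that no factor contains both endpoints of a chord.

For $k \geq 3$, a \emph{$k$-layered graph} is a directed graph $G = (V, E)$ without parallel edges whose vertices are partitioned into nonempty layers $V_0, \dots, V_{k-1}$ so that every edge goes from some $V_t$ to $V_{t+1}$.
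Layer indices are taken modulo $k$.
The vertices of $V_t$ are named $(t, 1), \dots, (t, m_t)$.
Each edge $e$ has an integer cost $d(e)$ with $0 \leq d(e) \leq c$.
A \emph{tour} is a directed cycle with exactly one vertex in each layer, and its cost $d(P)$ is the sum of the costs of its edges.
The \emph{tour problem} is to compute the minimum cost of a tour, or to report that there is none.

We use the word RAM model and allow bounded-error randomization in the two hypotheses.
\emph{SETH}~\cite{IP} states that for every $\delta > 0$ there is a constant clause width for which satisfiability of CNF formulas with $\nu$ variables cannot be decided in $O(2^{(1-\delta)\nu})$ time.
The \emph{$k$-Cycle Hypothesis}~\cite{AHRVW} states that for every $\delta > 0$ there is a constant $k \geq 3$ for which a cycle of length $k$ in a directed graph with $m$ edges cannot be detected in $O(m^{2-\delta})$ time.

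\section{Reduction}\label{sec reduction}

Let $G = (V, E)$ be a $k$-layered graph with costs between $0$ and $c$, and put
\[
B = kc + 1, \qquad \Lambda = 2B(|V| - k) + kB.
\]
Every tour costs less than $B$.
In this section we construct a diagram $S_G$ such that $\Lambda - \alpha(S_G)$ is the minimum cost of a tour, whenever a tour exists.

We go through a weighted diagram $W_G$, whose chords are
\begin{itemize}
\item the edges $e \in E$, each of weight $B - d(e)$, and
\item the \emph{rulers} $L_{t,j}$ and $R_{t,j}$ for $0 \leq t < k$ and $1 \leq j < m_t$, each of weight $2B$.
\end{itemize}
For a tour $P$ through the vertices $(0, v_0), \dots, (k-1, v_{k-1})$, let $\hat{P}$ consist of the edges of $P$, the rulers $L_{t,j}$ with $j < v_t$, and the rulers $R_{t,j}$ with $j \geq v_t$.
Whatever $P$ is, $\hat{P}$ has $k$ edges and $|V| - k$ rulers, so its weight is $\Lambda - d(P)$.
We will arrange the endpoints so that every $\hat{P}$ is independent, while every independent set whose edges do not form a tour is lighter than all of them.
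The weights are removed afterwards.

\subsection{Reduction of the tour problem to the MWIS problem}\label{sec W}

The diagram alternates between two kinds of zones.
A zone $Z_t$ lists the vertices and rulers of a layer forward, and a zone $Y_t$ lists rulers backward.

\begin{definition}\label{def W}
For each vertex $(t, v)$, let $I_{t,v}$ list the edges entering it in any order, and let $O_{t,v}$ list the edges leaving it in increasing order of their heads.
Put $X_{t,v} = I_{t,v} \circ O_{t,v}$ and
\begin{align*}
Z_t &= X_{t,1} \circ (R_{t,1} \circ L_{t,1}) \circ X_{t,2} \circ \cdots \circ (R_{t,m_t-1} \circ L_{t,m_t-1}) \circ X_{t,m_t}, \\
Y_t &= (R_{t,m_t-1} \circ \cdots \circ R_{t,1}) \circ (L_{t+1,m_{t+1}-1} \circ \cdots \circ L_{t+1,1}).
\end{align*}
Let $W_G = Z_0 \circ Y_0 \circ Z_1 \circ Y_1 \circ \cdots \circ Z_{k-1} \circ Y_{k-1}$, with the weights given above.
\end{definition}

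For example, let $k = 3$, $c = 0$, and $(m_0, m_1, m_2) = (2, 1, 1)$, and let the only edges be those of a tour $a, b, e$ starting at $(0, 1)$.
Omitting the indices of the two rulers, we have $W_G = e\,a\,R\,L\,R\,a\,b\,b\,e\,L$, and $\{a, b, e, R\}$ is independent with weight $\Lambda = 5$.
If $a$ leaves $(0, 2)$ instead, then there is no tour and $W_G = e\,R\,L\,a\,R\,a\,b\,b\,e\,L$.
The three edges are still independent, but neither ruler can be added to them.

We prove correctness in two steps, first isolating the crossing pattern that is needed and then checking that $W_G$ has it.

\begin{lemma}\label{lem cond}
Suppose that the following conditions hold in $W_G$.
\begin{itemize}
\item[(a)] Any two edges with the same tail cross, and no two edges of a tour cross.
\item[(b)] An edge crosses $L_{t,j}$ if and only if it is incident with some $(t, v)$ with $v \leq j$. It crosses $R_{t,j}$ if and only if it is incident with some $(t, v)$ with $v > j$.
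\item[(c)] Two rulers cross if and only if they are $L_{t,j}$ and $R_{t,j'}$ with $j' \leq j$.
\end{itemize}
Then $\hat{P}$ is independent for every tour $P$.
Moreover, if an independent set $F$ has weight $w(F) > \Lambda - B$, then its edges form a tour $P$ and $w(F) \leq \Lambda - d(P)$.
\end{lemma}

\begin{proof}
In $\hat{P}$, condition (a) excludes a crossing between two edges, (b) between an edge and a ruler, and (c) between two rulers.

Let $F$ be independent, let $n_t$ be the number of vertices of $V_t$ incident with an edge of $F$, and put $x = \sum_t \max(n_t - 1, 0)$.
By (a), at most $n_t$ edges of $F$ leave $V_t$.
Thus $F$ has at most $k + x$ edges.

By (c), $F$ contains at most one of $L_{t,j}$ and $R_{t,j}$ for each pair $(t, j)$.
Suppose $n_t \geq 1$, and let $(t, v)$ and $(t, v')$ be the first and last vertices of $V_t$ incident with an edge of $F$.
By (b), $F$ contains neither ruler when $v \leq j < v'$, and there are at least $n_t - 1$ such indices $j$.
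Thus $F$ has at most $|V| - k - x$ rulers, and
\[
w(F) \leq 2B(|V| - k - x) + B(k + x) = \Lambda - Bx.
\]
If $w(F) > \Lambda - B$, then $x = 0$.
Also, $F$ has exactly $k$ edges, because fewer would give $w(F) \leq 2B(|V| - k) + B(k - 1) = \Lambda - B$.
Hence one edge of $F$ leaves each layer, and the edges of $F$ meet only one vertex of each layer.
They therefore form a tour $P$, and $w(F) \leq 2B(|V| - k) + kB - d(P) = \Lambda - d(P)$.
\end{proof}

\begin{lemma}\label{lem W}
The diagram $W_G$ satisfies conditions (a), (b), and (c).
\end{lemma}

\begin{proof}
Define the \emph{span} of a chord as the clockwise arc between its endpoints that runs from $Z_t$ to $Z_{t+1}$ for an edge leaving $V_t$, from $Y_{t-1}$ to $Z_t$ for $L_{t,j}$, and from $Z_t$ to $Y_t$ for $R_{t,j}$.
Two chords cross if and only if the span of one contains exactly one endpoint of the other.

Two edges leaving the same vertex of $V_t$ have different heads, so they appear in the same order in $Z_t$ and in $Z_{t+1}$.
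Hence they cross.
The edges of a tour have pairwise disjoint spans, because $I_{t,v}$ precedes $O_{t,v}$.
This proves (a).

The endpoints of edges that lie in the span of $L_{t,j}$ are exactly those in $X_{t,1}, \dots, X_{t,j}$.
Those in the span of $R_{t,j}$ are exactly those in $X_{t,j+1}, \dots, X_{t,m_t}$.
Since an edge has at most one endpoint in $Z_t$, (b) follows.

The rulers of layer $t$ have their spans within the arc consisting of the second part of $Y_{t-1}$, the zone $Z_t$, and the first part of $Y_t$.
These arcs are disjoint for different $t$.
For fixed $t$, the rulers $L_{t,j}$ appear in opposite orders in their two zones and are therefore nested, and the same holds for the rulers $R_{t,j}$.
Finally, $L_{t,j}$ and $R_{t,j'}$ cross exactly when $R_{t,j'}$ precedes $L_{t,j}$ in $Z_t$, that is, when $j' \leq j$.
This proves (c).
\end{proof}

\begin{theorem}\label{theo W}
If $G$ has a tour, then the maximum weight of an independent set of $W_G$ is $\Lambda$ minus the minimum cost of a tour.
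Otherwise it is at most $\Lambda - B$.
\end{theorem}

\begin{proof}
For every tour $P$ we have $w(\hat{P}) = \Lambda - d(P) > \Lambda - B$.
Both claims now follow from Lemmas~\ref{lem cond} and~\ref{lem W}.
\end{proof}

\subsection{Reduction of the MWIS problem to the MIS problem}\label{sec S}

In~\cite{SI}, a weighted integer is expanded into a run of consecutive integers.
The corresponding operation on a chord expands it into parallel chords.

\begin{definition}\label{def S}
The \emph{blow-up} of a weighted diagram is obtained by replacing, for each chord $q$, its first occurrence by $q_1 \circ \cdots \circ q_{w(q)}$ and its second occurrence by $q_{w(q)} \circ \cdots \circ q_1$, where the $q_i$ are new symbols.
Let $S_G$ be the blow-up of $W_G$.
\end{definition}

\begin{lemma}\label{lem S}
If $S$ is the blow-up of $W$, then $\alpha(S)$ is the maximum weight of an independent set of $W$.
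\end{lemma}

\begin{proof}
Copies of the same chord do not cross, and copies of different chords cross exactly when the original chords do.
Hence the maximal independent sets of $S$ are obtained by taking all copies of the chords in a maximal independent set of $W$.
\end{proof}

The total weight of $W_G$ is at most $B(|E| + 4|V|)$, and the lists $O_{t,v}$ can be produced by bucket sorting.
Together with Theorem~\ref{theo W} and Lemma~\ref{lem S}, this gives our reduction.

\begin{theorem}\label{theo S}
The diagram $S_G$ has at most $(kc + 1)(|E| + 4|V|)$ chords and can be constructed, with a division into $2k$ zones, in time linear in this bound.
The graph $G$ has a tour if and only if $\alpha(S_G) > \Lambda - B$, and in that case the minimum cost of a tour is $\Lambda - \alpha(S_G)$.
\end{theorem}

\section{Applications}\label{sec app}

Theorem~\ref{theo S} almost preserves the size of the input as long as the number of layers and the costs are small.
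We apply it to two hard problems, refine the outcome in terms of $\alpha$ and $\Delta$, and finally compare it with what approximation allows.

\subsection{The $k$-cycle problem}\label{sec cycle}

Let $k \geq 3$ be a constant, and consider a directed graph with $m$ edges and no isolated vertices.
As in color coding~\cite{AYZ}, place each vertex in one of $k$ layers independently and uniformly at random, and keep only the edges from each layer to the next.
Every tour of the resulting graph is a cycle of length $k$ in the input.
Conversely, any fixed cycle of length $k$ becomes a tour with probability at least $k^{-k}$.

If some layer is empty, there is no tour.
Otherwise, Theorem~\ref{theo S} with $c = 0$ decides whether there is one, using a diagram with at most $m + 4 \cdot 2m = 9m$ chords.
Repeating the experiment $O(k^k)$ times gives the following.

\begin{theorem}\label{theo cycle}
Let $0 < \delta < 1$.
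If the MIS problem for $n$ chords can be solved in $O(n^{2-\delta})$ time, then for every constant $k \geq 3$ a directed cycle of length $k$ can be detected in $O(m^{2-\delta})$ time with bounded error, and the $k$-Cycle Hypothesis is false.
\end{theorem}

\subsection{The satisfiability problem}\label{sec sat}

To start from SETH, we encode assignments to $\nu$ variables as tours of a graph with roughly $2^{\nu/2}$ vertices.
Lincoln, Vassilevska Williams, and Williams~\cite{LVW} used cycles in layered graphs to encode constraint satisfaction problems.
Here a pair of integers $(x, y)$ is carried by the progression $x, x + y, x + 2y, \dots$, of which a vertex stores only the current term.
Forcing equal steps by convexity goes back to Behrend~\cite{Beh}, and advancing several coordinates in turn appears in the graphs of Hesse~\cite{Hes}.
The encoding serves as a tool, and we claim no novelty for the hardness of the tour problem itself.
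We give a full proof in the form that we need.
The notation $O^*$ hides factors polynomial in the size of the formula, whose degree may depend on the constant $r$ below.

\begin{lemma}\label{lem sat}
Fix an integer $r \geq 2$.
Given a CNF formula $\varphi$ with $\nu$ variables and $\mu \geq 1$ clauses, one can construct in $O^*(2^{(1 + 3/r)\nu/2})$ time a diagram $S_\varphi$ divided into $2r(\mu + 1)$ zones, and an integer $A$ depending only on $r$, $\nu$, and $\mu$, such that $\alpha(S_\varphi) = A$ if $\varphi$ is satisfiable and $\alpha(S_\varphi) = A - 1$ otherwise.
\end{lemma}

\begin{proof}
Let $b = \lceil \nu/(2r) \rceil$ and $M = 2^b$.
After adding unused variables, split the variables into $r$ blocks of size $2b$.
Identify an assignment to one block with a pair $(x, y) \in \{0, \dots, M-1\}^2$.

We construct a graph $G$ with $k = r(\mu + 1)$ layers, indexed by the pairs $(p, i)$ with $1 \leq p \leq \mu + 1$ and $1 \leq i \leq r$ in lexicographic order.
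Each layer has a vertex $(s, \beta)$ for every vector $s \in \{0, \dots, (\mu + 1)M - 1\}^r$ and every bit $\beta$.
An edge leaving layer $(p, i)$ changes only the $i$th coordinate of the vector, and we write $s'$ for the new vector.
For each pair $(x, y)$ there are the following edges.
\begin{itemize}
\item Let $p \leq \mu$. For each vertex $(s, \beta)$ with $s_i = x + (p-1)y$, put $s'_i = x + py$.
Let $\beta' = 1$ if $\beta = 1$ or if assigning $(x, y)$ to block $i$ makes a literal of clause $p$ true, and let $\beta' = 0$ otherwise.
If $i < r$, there is an edge to $(s', \beta')$.
If $i = r$ and $\beta' = 1$, there is an edge to $(s', 0)$.
These edges cost $y^2$.
\item Let $p = \mu + 1$. For each vertex $(s, 0)$ with $s_i = x + \mu y$, put $s'_i = x$.
There is an edge to $(s', 0)$ of cost $\mu(M^2 - y^2)$.
\end{itemize}
In both cases $s_i$ and $s'_i$ determine $(x, y)$, so there are no parallel edges.

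Consider a tour $P$.
Let $(x_{p,i}, y_{p,i})$ be the pair of its edge leaving layer $(p, i)$, and write $y_i = y_{\mu+1,i}$.
Since coordinate $i$ returns to its initial value, $\sum_{p=1}^{\mu} y_{p,i} = \mu y_i$.
With $C = r \mu M^2$, it follows that
\[
d(P) = C + \sum_{i=1}^{r} \Bigl( \sum_{p=1}^{\mu} y_{p,i}^2 - \mu y_i^2 \Bigr)
     = C + \sum_{i=1}^{r} \sum_{p=1}^{\mu} (y_{p,i} - y_i)^2 \geq C.
\]

Suppose that $d(P) = C$, so that $y_{p,i} = y_i$ for all $p$ and $i$.
Between its $p$th and $(p+1)$st changes, coordinate $i$ equals both $x_{p,i} + p y_i$ and $x_{p+1,i} + p y_i$.
Thus $x_{p,i}$ has a value $x_i$ that does not depend on $p$.
For each $p \leq \mu$, the tour enters layer $(p, 1)$ with bit $0$, and it can leave layer $(p, r)$ only with $\beta' = 1$.
Hence some pair $(x_i, y_i)$ makes a literal of clause $p$ true, and these $r$ pairs form a satisfying assignment.
Conversely, given a satisfying assignment $(x_1, y_1), \dots, (x_r, y_r)$, start at $((x_1, \dots, x_r), 0)$ in layer $(1, 1)$ and use the pair $(x_i, y_i)$ in every layer $(p, i)$.
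This is a tour of cost $C$.

Finally, add one new vertex to each layer, and join the new vertices into a separate tour with one edge of cost $C + 1$ and all others of cost $0$.
The minimum cost of a tour is now $C$ if $\varphi$ is satisfiable and $C + 1$ otherwise.
Apply Theorem~\ref{theo S} with $c = C + 1$, and let $S_\varphi = S_G$ and $A = \Lambda - C$.
The number $\Lambda$ depends only on $k$, $c$, and $|V|$, hence only on $r$, $\nu$, and $\mu$.
Since $|V| = O^*(M^r)$, $|E| = O^*(M^{r+1})$, and $kc = O^*(M^2)$, the construction takes $O^*(M^{r+3}) = O^*(2^{(1 + 3/r)\nu/2})$ time.
\end{proof}

Given an $O(n^{2-\delta})$-time algorithm for the MIS problem, choose $r \geq 12/\delta$ and run it on $S_\varphi$.
As $(1 + 3/r)(1 - \delta/2) \leq 1 - \delta/4$, we obtain our main lower bound.

\begin{theorem}\label{theo seth}
Let $0 < \delta < 1$.
If the MIS problem for $n$ chords can be solved in $O(n^{2-\delta})$ time, then satisfiability of CNF formulas with $\nu$ variables can be decided in $O^*(2^{(1-\delta/4)\nu})$ time, and SETH is false.
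\end{theorem}

\subsection{The MIS problem with a small solution or low density}\label{sec param}

Theorem~\ref{theo seth} leaves room for improving on $O(n\alpha)$ when, say, $\alpha \leq \sqrt{n}$, and likewise for $O(n\Delta)$.
To exclude this, we combine many small diagrams into one.
Concatenating diagrams with disjoint sets of symbols does not increase the maximum density, but it adds up their values of $\alpha$.
The next lemma takes the maximum of these values instead.

\begin{lemma}\label{lem max}
Let $S^1, \dots, S^q$ be diagrams, each having at most $s \geq 1$ chords and divided into $K \geq 3$ zones.
In $O(qK^3 s)$ time one can construct a diagram $S$ with $\alpha(S) = K^3 s + \max_i \alpha(S^i)$.
\end{lemma}

\begin{proof}
Make the sets of symbols disjoint, and let $S^i_0, \dots, S^i_{K-1}$ be the zones of $S^i$.
Introduce new chords $g^i_z$, called \emph{guards}, for $1 \leq i \leq q$ and $z$ modulo $K$.
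Guards have weight $H = K^2 s$, and the other chords have weight $1$.
Put
\[
T^i_z = g^i_{z-1} \circ S^i_z \circ g^i_z, \qquad
T_z = T^1_z \circ \cdots \circ T^q_z, \qquad
W = T_0 \circ \cdots \circ T_{K-1}.
\]
The span of $g^i_z$ is the clockwise arc from the end of $T^i_z$ to the beginning of $T^i_{z+1}$.
For fixed $i$, these $K$ spans are disjoint and contain no endpoint of $S^i$.
Hence $W$ has an independent set of weight $KH + \alpha(S^i)$.

Let $F$ be an independent set of maximum weight.
Two chords that have different indices $i$ and join the same two factors $T_z$ and $T_{z'}$ appear in the same order in both, so they cross.
Consequently, $F$ has at most one guard for each $z$, and at most $\binom{K}{2} s < H$ other chords.
Since $w(F) \geq KH$, it contains a guard $g^{i_z}_z$ for every $z$.

If $i_z < i_{z-1}$, then the span of $g^{i_{z-1}}_{z-1}$ contains the endpoint of $g^{i_z}_z$ in $T_z$ but not the one in $T_{z+1}$, and the two guards cross.
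Thus $i_0 \leq i_1 \leq \cdots \leq i_{K-1} \leq i_0$, and all guards of $F$ have the same index $i$.
For $i' \neq i$, the zone $S^{i'}_z$ lies in the span of $g^i_z$ if $i' > i$, and in the span of $g^i_{z-1}$ if $i' < i$.
Each chord of $S^{i'}$ therefore has its endpoints in the spans of two different guards of $F$, and cannot belong to $F$.
This shows $w(F) \leq KH + \alpha(S^i)$.
By Lemma~\ref{lem S}, the blow-up of $W$ is the required diagram.
\end{proof}

Now fix $0 < \delta < \gamma \leq 1$, and suppose that an $O(n^{1+\gamma-\delta})$-time algorithm exists for the diagrams with $\alpha \leq n^\gamma$, or for those with $\Delta \leq n^\gamma$.
Put
\[
\theta = \frac{2\gamma}{1+\gamma}, \qquad \rho = \frac{1}{1+\gamma} + \frac{\delta}{8},
\]
and choose $r \geq 2$ with $3/(2r) < \gamma\delta/8$.

Let $\varphi$ have $\nu$ variables and $\mu$ distinct clauses of constant width, so that $\mu$ is polynomial in $\nu$.
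Leave $\lceil \theta\nu \rceil$ variables free, and fix the others in all $q \leq 2^{(1-\theta)\nu}$ ways.
In each resulting formula, delete false literals, keep any empty clause, and replace each satisfied clause by a tautology, so that there are still $\mu$ clauses.
Lemma~\ref{lem sat} yields $q$ diagrams with the same $A$ and the same number $K = 2r(\mu + 1)$ of zones.
Each has at most $s$ chords, where
\[
s = O^*\bigl(2^{(\frac{\gamma}{1+\gamma} + \frac{3}{2r})\nu}\bigr)
\qquad \text{and} \qquad
qs = O^*\bigl(2^{(\frac{1}{1+\gamma} + \frac{3}{2r})\nu}\bigr).
\]
The two coefficients of $\nu$ are strictly smaller than $\gamma\rho$ and $\rho$, respectively.
Let $n = \lceil 2^{\rho\nu} \rceil$ and assume that $\nu$ is large enough.

For the parameter $\alpha$, combine the diagrams by Lemma~\ref{lem max}.
The result has fewer than $n$ chords.
Append a diagram of pairwise crossing chords to reach exactly $n$ chords, which increases $\alpha$ by one.
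Then $\alpha \leq K^3 s + s + 1 \leq n^\gamma$, and $\varphi$ is satisfiable if and only if $\alpha = K^3 s + A + 1$.

For the parameter $\Delta$, concatenate the diagrams, and append $u$ chords with adjacent endpoints to reach exactly $n$ chords.
Then $\Delta \leq s \leq n^\gamma$, and $\varphi$ is satisfiable if and only if $\alpha > q(A - 1) + u$.

In both cases the construction takes $O^*(n)$ time, and
\[
\rho(1 + \gamma - \delta) \leq 1 - \frac{\delta}{1+\gamma} + \frac{\delta}{4} \leq 1 - \frac{\delta}{4}.
\]
Satisfiability is thus decided in $O^*(2^{(1-\delta/4)\nu})$ time for every constant clause width, which proves the following.

\begin{theorem}\label{theo param}
Assume SETH, and fix $0 < \gamma \leq 1$ and $\delta > 0$.
The MIS problem for $n$ chords cannot be solved in $O(n^{1+\gamma-\delta})$ time on the diagrams with $\alpha \leq n^\gamma$, nor on the diagrams with $\Delta \leq n^\gamma$.
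\end{theorem}

\subsection{The approximate MIS problem}\label{sec approx}

A $(1-\epsilon)$-approximate solution with $\epsilon = 1/(2n)$ is optimal.
By Theorem~\ref{theo seth}, SETH therefore excludes an approximation scheme with running time $\epsilon^{-(1-\delta)} n^{1+o(1)}$.
We show that a quadratic dependence on $1/\epsilon$ suffices.
As in the approximate dynamic LIS algorithm of Gawrychowski and Janczewski~\cite{GJ}, we keep intervals that attain geometrically increasing values.
The point is to avoid rounding along a long chain of nested chords.

Let $S$ have $n \geq 2$ chords.
We may assume $1/n \leq \epsilon < 1$, since otherwise the exact algorithm is fast enough.
For a chord $e$ occurring at positions $i < j$, put $e_\vdash = i - 1$ and $e_\dashv = j$.
For integers $0 \leq x \leq y \leq 2n$, say that $e$ is \emph{within} $[x, y]$ if $x \leq e_\vdash$ and $e_\dashv \leq y$, and let $\alpha(x, y)$ be the maximum size of an independent set within $[x, y]$.
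Let $J = \lfloor \log_2 n \rfloor + 1$ and $\xi = \epsilon/(3J)$.
Let $\Gamma$ consist of $0$ and the numbers $(1 + \xi)^i \leq n$ with integer $i \geq 0$, so that $|\Gamma| = O(\epsilon^{-1} \log^2 n)$.
We write $\lfloor z \rfloor_\Gamma$ for the largest element of $\Gamma$ not exceeding $z$.
All values to be rounded will lie in $\{0\} \cup [1, n]$, where rounding loses a factor of at most $1 + \xi$.

An \emph{estimate} is a function $g(x, y) \leq \alpha(x, y)$ with values in $\Gamma$ that does not decrease when $[x, y]$ is enlarged.
We store it as the table $\nxt_g(x, a)$, for $a \in \Gamma$, of the least $y \geq x$ with $g(x, y) \geq a$, if there is one.
The symmetric table $\prv_g(y, a)$ of the greatest such $x \leq y$ is obtained by one scan for each $a$.
For estimates $g$ and $g'$, the function
\[
(g \otimes g')(x, y) = \Bigl\lfloor \max_{x \leq z \leq y} \bigl( g(x, z) + g'(z, y) \bigr) \Bigr\rfloor_\Gamma
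\]
is again an estimate.
Its table entry for $(x, a'')$ is the minimum of $\nxt_{g'}(\nxt_g(x, a), a')$ over all $a, a' \in \Gamma$ with $a + a' \geq a''$.
Grouping the pairs by $\lfloor \min(a + a', n) \rfloor_\Gamma$ and taking suffix minima gives the whole table in $O(n |\Gamma|^2 \log n)$ time.

Given an estimate $g$, define for each chord $e$, with $x = e_\vdash + 1$ and $y = e_\dashv - 1$,
\[
f(e) = 1 + \max_{e' \text{ within } [x, y]} \bigl( g(x, e'_\vdash) + f(e') + g(e'_\dashv, y) \bigr),
\]
where an empty maximum is $0$.
These values are not rounded, and $f(e) \leq \alpha(e_\vdash, e_\dashv)$ by induction on nesting.
Hence $h(x, y) = \lfloor \max_{e \text{ within } [x, y]} f(e) \rfloor_\Gamma$ is an estimate, and so is $g^+ = (g \otimes h) \otimes g$.
Let $g_0 = 0$ and $g_{j+1} = g_j^+$.

\begin{lemma}\label{lem approx}
If $F$ is an independent set within $[x, y]$ and $|F| < 2^j$, then $g_j(x, y) \geq (1 + \xi)^{-3j} |F|$.
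\end{lemma}

\begin{proof}
Any nonempty independent set $F'$ is an ordered forest under nesting.
It has a root such that the trees to its left, and also the trees to its right, contain at most $|F'|/2$ chords in total.
Call such a root a median of $F'$.

The case $j = 0$ is trivial.
Assume the claim for $j$, put $\lambda = (1 + \xi)^{-3j}$, define $f$ from $g_j$, and let $0 < |F| < 2^{j+1}$.
For $e \in F$, let $F_e$ consist of $e$ and the chords of $F$ nested inside it.
We show $f(e) \geq \lambda |F_e|$ by induction on $|F_e|$.
This is clear if $F_e = \{e\}$.
Otherwise, take a median $e'$ of $F_e \setminus \{e\}$ in the definition of $f(e)$.
The parts to the left and right of $e'$ each have fewer than $2^j$ chords, so the two induction hypotheses give $f(e) \geq 1 + \lambda(|F_e| - 1) \geq \lambda |F_e|$.

For a median $e$ of $F$, the same reasoning gives $g_j(x, e_\vdash) + f(e) + g_j(e_\dashv, y) \geq \lambda |F|$.
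The definition of $g_{j+1}$ rounds three times, once in $h$ and once in each product.
Therefore $g_{j+1}(x, y) \geq (1 + \xi)^{-3} \lambda |F|$.
\end{proof}

Since $n < 2^J$ and $(1 + \xi)^{-3J} \geq 1 - \epsilon$, we have $(1 - \epsilon)\alpha(S) \leq g_J(0, 2n) \leq \alpha(S)$.

It remains to compute $f$ quickly.
For each chord $e$, with $x = e_\vdash + 1$ and $y = e_\dashv - 1$, and each pair $a, a' \in \Gamma$, form the query asking for the maximum of $f(e')$ subject to
\[
e'_\vdash \geq \nxt_g(x, a) \qquad \text{and} \qquad e'_\dashv \leq \prv_g(y, a').
\]
Then $f(e) - 1$ is the maximum of $a + a'$ plus the answer, over all queries of $e$ that some $e'$ satisfies.
The queries depend only on $g$, so they can be grouped in advance by their right limits.
Sweep $z = 0, \dots, 2n$, maintaining a balanced tree that supports suffix maxima.
If a chord $e$ has $e_\dashv = z$, then all its queries have smaller right limits and are already answered, so we compute $f(e)$ and insert it with key $e_\vdash$.
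We then answer the queries with right limit $z$.
The sweep takes $O(n |\Gamma|^2 \log n)$ time, and the table of $h$ follows by one scan for each $a \in \Gamma$.

There are $J$ rounds in all.
Tracing back the choices that attain the table entries produces an independent set of size at least $g_J(0, 2n)$.

\begin{theorem}\label{theo approx}
Given a diagram $S$ with $n$ chords and $0 < \epsilon < 1$, an independent set of size at least $(1 - \epsilon)\alpha(S)$ can be found deterministically in $O(\epsilon^{-2} n \log^6 n)$ time.
\end{theorem}

\section{Concluding remarks}\label{sec conc}

We have extended the representation of cheapest grid paths by increasing subsequences to a representation of cheapest tours in arbitrary layered graphs by noncrossing chords.
As a result, the classical quadratic algorithm for the maximum independent set of a circle graph has the optimal exponent under either SETH or the $k$-Cycle Hypothesis.
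Under SETH, so do the $O(n\alpha)$ and $O(n\Delta)$ bounds.

Two finer questions are left open.
Theorem~\ref{theo param} restricts $\alpha$ and $\Delta$ one at a time.
Can the $O(n \min(\Delta, \alpha))$ bound be improved when both are polynomially smaller than $n$?
Also, our upper and lower bounds for approximation in near-linear time differ in their dependence on the precision.
Can the factor $\epsilon^{-2}$ in Theorem~\ref{theo approx} be reduced to $\epsilon^{-1}$?

\end{document}
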